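# A short proof of the GKM criterion for cohomogeneity one manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goertsches, Loiudice and Russo determined when a maximal torus acts in GKM fashion on a cohomogeneity one manifold. We give a short, classification-free proof of their theorem in full generality. The root condition comes from one dimension count at a principal point. The vanishing of odd cohomology comes from Lefschetz duality. No equivariant cohomology is used.

## 1. Introduction

Let $G$ be a compact connected Lie group of rank $r$. Let it act smoothly with cohomogeneity one on a closed connected orientable manifold $M$, with $M/G$ an interval.

We recall the structure of such actions [Mo], [Br, IV.8]. For an invariant metric there is a geodesic $\gamma\colon[0,1]\to M$, normal to the orbits, that meets each orbit exactly once. The isotropy group is $K^+$ at $\gamma(0)$, $K^-$ at $\gamma(1)$, and a single group $H\subset K^+\cap K^-$ at all other points of $\gamma$. The group $K^\pm$ acts transitively, with isotropy group $H$, on the unit sphere of the normal space $V^\pm$ to the orbit $G/K^\pm$. Finally,
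$$M=D^+\cup D^-,$$
where $D^\pm$ is a normal disc bundle of $G/K^\pm$, and $P=D^+\cap D^-=\partial D^\pm$ is a principal orbit. We allow disconnected isotropy groups, non-orientable orbits, and $K^\pm/H=S^0$.

Cohomology has rational coefficients, and superscripts denote fixed sets. Following [GKM] and [GLR], an action of a torus $T$ on $M$ is *of GKM type* if:

- **(G1)** $H^{\mathrm{odd}}(M)=0$;
- **(G2)** $M^T$ is finite and non-empty;
- **(G3)** $M_1=\{p\in M:\dim T\cdot p\le 1\}$ is a finite union of $T$-invariant two-spheres.

Fix a maximal torus $S$ of $H$ and a maximal torus $T\supset S$ of $G$. Then $\mathfrak s=\mathfrak t\cap\mathfrak h$. Let $\Delta_G\subset\mathfrak t^*$ be the set of roots of $G$.

**Theorem** (Goertsches–Loiudice–Russo [GLR, Theorem 2.5]). *The $T$-action on $M$ is of GKM type if and only if the following two conditions hold:*

*(i) at least one of $K^\pm$ has rank $r$, and $H$ has rank $r-1$;*

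*(ii) no element of $\Delta_G$ vanishes on $\mathfrak t\cap\mathfrak h$.*

*In that case $T$ is the only maximal torus of $G$ containing $S$, and it lies in each of the groups $K^\pm$ that has rank $r$.*

### Previous work

The homogeneous analogue is due to Guillemin, Holm and Zara [GHZ]. To my knowledge, the only previous proof of the theorem is that of [GLR]. It has three substantial ingredients.

1. An analysis of the weights of representations that are transitive on spheres [GLR, Proposition 2.3]. This uses highest weights, root strings, real and quaternionic types, the list of Cartan matrices, and the Montgomery–Samelson–Borel classification of transitive actions on spheres.
2. The theorem that a cohomogeneity one manifold with $\chi(M)>0$ satisfies (G1). Goertsches and Mare [GM1, Proposition 5.1] deduce it from the Cohen–Macaulay property of $H_G^*(M)$. It also follows from work of Grove and Halperin [GH] in rational homotopy theory.
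3. The passage from pairwise independence of the weights at fixed points to (G3). This rests on equivariant formality and localization; see [GM2, §3].

### What is new

The statement is that of [GLR]. The contribution is a proof that uses none of these three ingredients.

The main point is to work at a principal point instead of at the $T$-fixed points. Let $\Sigma$ be the component of $M^S$ containing $\gamma$. Its dimension can be read off at a principal point, where the slice representation is trivial. Given (i), condition (ii) then says exactly that $\dim\Sigma=2$. Every other piece of $M_1$ is a translate of $\Sigma$ or lies in a single orbit. So the weights of $V^\pm$ never have to be determined.

Several ideas have precedents. Case (b) of Step 5 is essentially the root count of [GHZ]. The distinction between spheres that do or do not lie in an orbit, and the translation of spheres by conjugating their isotropy tori, appear in [GM2, §4] for actions already assumed to be GKM. Step 2 makes the same case distinction as [GM1, §4], but uses the ordinary cohomology sequence of a pair, a standard tool for double disc bundles [EU].

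## 2. Standard facts

Besides Lefschetz duality and the conjugacy of maximal tori, we use four classical facts.

**(F1) Roots** [BtD, Chapter V]. For a subtorus $R\subset T$, the centralizer $\mathfrak g^R$ is the sum of $\mathfrak t$ and one real plane for each pair of roots $\pm\alpha$ vanishing on $\mathfrak r$. Thus
$$\dim\mathfrak g^R=r+\#\{\alpha\in\Delta_G:\alpha|_{\mathfrak r}=0\}.$$
Proportional roots agree up to sign, so $\dim \mathfrak g^R\le r+2$ if $R$ has codimension one. The root decomposition also shows that the dimension and the rank of any compact Lie group have the same parity.

**(F2) Fixed sets** [Ko]. Let a torus $R$ act on a closed orientable manifold $X$. The components of $X^R$ are closed orientable submanifolds of even codimension, with tangent spaces $(T_pX)^R$. If $X^R$ is finite, then $\chi(X)=|X^R|$. In particular, a closed connected orientable surface is a sphere if some torus acts on it with a finite non-empty fixed set.

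**(F3) Orbits of maximal rank** [HS], [Bo]. If a closed subgroup $L\subset G$ has rank $r$, then $(G/L)^T$ is finite and non-empty, and $H^{\mathrm{odd}}(G/L)=0$. For disconnected $L$, this follows from the connected case by using the finite covering $G/L_0\to G/L$ and transfer. If $L$ has smaller rank, then clearly $(G/L)^T=\emptyset$.

**(F4) Bundles of even-dimensional spheres.** If $E\to B$ is the unit sphere bundle of a vector bundle of odd rank over a manifold, then $H^*(B)\to H^*(E)$ is injective. Indeed, by transfer we may pass to a double cover of $B$ and assume that the bundle is oriented. Its rational Euler class vanishes because the rank is odd, and the Gysin sequence gives the claim [MS, §§9, 12].

## 3. Proof of the theorem

### Step 1. (G2) is equivalent to (i).

There are infinitely many principal orbits and two other orbits. By (F3), condition (G2) therefore holds if and only if $\operatorname{rk}H<r$ and one of $K^\pm$ has rank $r$.

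It remains to check that $\operatorname{rk}H\ge r-1$ when, say, $K^+$ has rank $r$. A maximal torus of $K^+$ preserves a line or a plane in $V^+$. Hence a subtorus of dimension at least $r-1$ fixes a unit vector. The isotropy group of this vector is conjugate to $H$, which proves the inequality.

Both sides of the equivalence in the theorem thus imply (i). **From now on we assume (i), and hence (G2).** After reversing $\gamma$ if necessary, $K^+$ has rank $r$. Since $T$ has an isolated fixed point, $n=\dim M$ is even by (F2).

### Step 2. (G1) holds.

Let $k$ be odd and $x\in H^k(M)$. Excision, Lefschetz duality and (F3) give
$$H^k(M,D^-)\cong H^k(D^+,\partial D^+)\cong H_{n-k}(D^+)\cong H_{n-k}(G/K^+)=0 .$$
So it suffices to show that $x|_{D^-}=0$.

If $K^-$ has rank $r$, then $H^k(D^-)=0$ by (F3). Otherwise $K^-$ and $H$ have equal rank, so the sphere $K^-/H$ has even dimension by (F1). Then $H^k(D^-)\to H^k(P)$ is injective by (F4). But $x|_P=0$, because $P\subset D^+$ and $H^k(D^+)=0$. Hence $x|_{D^-}=0$.

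### Step 3. (G3) implies (ii).

The torus $S$ fixes $\gamma$ pointwise. Let $\Sigma$ be the component of $M^S$ containing $\gamma$. At $p=\gamma(1/2)$ we have $T_pM\cong\mathbb R\oplus\mathfrak g/\mathfrak h$ as $H$-modules, where the trivial summand is spanned by $\dot\gamma$. Since $\mathfrak h^S=\mathfrak s$ has dimension $r-1$, taking $S$-invariants and using (F1) gives
$$\dim\Sigma\;=\;1+\dim\mathfrak g^S-(r-1)\;=\;2+\#\{\alpha\in\Delta_G:\alpha|_{\mathfrak s}=0\}. \tag{$*$}$$

As $S$ has codimension one in $T$, we have $\Sigma\subset M_1$. Thus (G3) forces $\dim\Sigma\le2$, and $(*)$ gives (ii).

### Step 4. (ii) implies the last assertion of the theorem.

By (F1), condition (ii) says that $\mathfrak g^S=\mathfrak t$. So every torus of $G$ containing $S$ lies in $T$, and $T$ is the only maximal one. If $K^\pm$ has rank $r$, then a maximal torus of $K^\pm$ containing $S$ is maximal in $G$, and hence equals $T$.

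### Step 5. (ii) implies (G3).

Call $N\subset M$ a *piece* if it is a positive-dimensional component of $M^R$ for some subtorus $R\subset T$ of codimension one. Each piece is $T$-invariant and lies in $M_1$. By (F2), it is a closed orientable manifold of even dimension.

Every $p\in M_1$ lies in a piece. If $p\notin M^T$, take $R=(T\cap G_p)_0$, which fixes the circle $T\cdot p$. If $p\in M^T$, the weights of $T_pM$ are non-zero by (G2), and we take for $R$ the identity component of the kernel of one of them. So we must show that the pieces are two-spheres and are finite in number.

By (ii) and $(*)$, $\Sigma$ is a piece of dimension two. It contains $\gamma(0)$, which is $T$-fixed by Step 4. Hence $\Sigma$ is a sphere, by (G2) and (F2).

Now let $N\subset M^R$ be any piece. Every isotropy group of $G$ has rank $r-1$ or $r$, so there are two cases.

**(a) Some $p\in N$ has $\operatorname{rk}G_p=r-1$.** Write $p=g\gamma(t)$. Both $R$ and $gSg^{-1}$ are maximal tori of $G_p$. After multiplying $g$ on the left by an element of $G_p$, we may assume that $R=gSg^{-1}$. Then $N$ and $g\Sigma$ are both the component of $M^R$ through $p$. Thus $N=g\Sigma$ is a two-sphere.

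**(b) Every $p\in N$ has $\operatorname{rk}G_p=r$.** Then $N$ meets no principal orbit. Being connected, it lies in a single orbit $G\cdot p$, with $p\in N$. Choose a maximal torus $T'$ of $G_p$ containing $R$. It has dimension $r$, and $\mathfrak t'\subset(\mathfrak g_p)^R$. By (F1),
$$\dim N\le\dim(\mathfrak g/\mathfrak g_p)^R=\dim\mathfrak g^R-\dim(\mathfrak g_p)^R\le(r+2)-r=2 .$$
So $N$ is a surface. The torus $T'$ commutes with $R$, so it preserves $N$. It fixes $p$, and it has only finitely many fixed points because it is conjugate to $T$. By (F2), $N$ is a sphere.

Finally, each piece $N\subset M^R$ has Euler characteristic $2$, so it contains a point $q\in M^T$ by (F2). Since $(T_qM)^R\neq0$, the hyperplane $\mathfrak r$ is the kernel of a weight at $q$. There are only finitely many such pairs $(q,R)$, and each determines $N$. This proves (G3).

Steps 1 and 3 show that a GKM action satisfies (i) and (ii). Steps 1, 2 and 5 give the converse, and Step 4 gives the last assertion. ∎

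## 4. Two complements

**The definition by weights.** Condition (G3) is often replaced by

- **(G3′)** the weights at each $T$-fixed point are pairwise linearly independent.

The proof covers this version too, without using the general equivalence of the two definitions. Assume (i), with $\operatorname{rk}K^+=r$.

Two dependent weights at a fixed point would give a piece of dimension at least four. So (ii) implies (G3′), by Step 5.

Conversely, assume (G3′), and choose a maximal torus $T'$ of $K^+$ containing $S$. It is conjugate to $T$ in $G$, so its weights at $\gamma(0)$ are pairwise independent. At most one of them vanishes on the hyperplane $\mathfrak s\subset\mathfrak t'$. Hence $\dim\Sigma\le2$, and $(*)$ gives (ii).

**The GKM graph.** The description of the graph in [GLR, §3] uses their Proposition 2.3 again, to show that the Weyl group $N_G(T)/T$ acts transitively on the spheres of $M_1$ that do not lie in a non-principal orbit.

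This also follows from the proof above. Such a sphere falls under case (a), so it equals $g\Sigma$ with $gSg^{-1}\subset T$. Then $g^{-1}Tg$ contains $S$, so it equals $T$ by Step 4. Hence $g\in N_G(T)$.

## References

Result numbers for [GLR], [GM1] and [GM2] refer to the arXiv versions.

[Bo] A. Borel, *Sur la cohomologie des espaces fibrés principaux et des espaces homogènes de groupes de Lie compacts*, Ann. of Math. 57 (1953), 115–207.

[Br] G. E. Bredon, *Introduction to Compact Transformation Groups*, Academic Press, 1972.

[BtD] T. Bröcker and T. tom Dieck, *Representations of Compact Lie Groups*, Springer, 1985.

[EU] C. M. Escher and S. K. Ultman, *Cohomology rings of certain seven dimensional manifolds*, arXiv:0810.2056.

[GH] K. Grove and S. Halperin, *Dupin hypersurfaces, group actions and the double mapping cylinder*, J. Differential Geom. 26 (1987), 429–459.

[GHZ] V. Guillemin, T. Holm and C. Zara, *A GKM description of the equivariant cohomology ring of a homogeneous space*, J. Algebraic Combin. 23 (2006), 21–41.

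[GKM] M. Goresky, R. Kottwitz and R. MacPherson, *Equivariant cohomology, Koszul duality, and the localization theorem*, Invent. Math. 131 (1998), 25–83.

[GLR] O. Goertsches, E. Loiudice and G. Russo, *GKM actions on cohomogeneity one manifolds*, Forum Math. 35 (2023), 391–407; arXiv:2202.07700.

[GM1] O. Goertsches and A.-L. Mare, *Equivariant cohomology of cohomogeneity one actions*, Topology Appl. 167 (2014), 36–52; arXiv:1110.6318.

[GM2] O. Goertsches and A.-L. Mare, *Non-abelian GKM theory*, Math. Z. 277 (2014), 1–27; arXiv:1208.5568.

[HS] H. Hopf and H. Samelson, *Ein Satz über die Wirkungsräume geschlossener Liescher Gruppen*, Comment. Math. Helv. 13 (1941), 240–251.

[Ko] S. Kobayashi, *Fixed points of isometries*, Nagoya Math. J. 13 (1958), 63–68.

[Mo] P. S. Mostert, *On a compact Lie group acting on a manifold*, Ann. of Math. 65 (1957), 447–455.

[MS] J. Milnor and J. Stasheff, *Characteristic Classes*, Princeton University Press, 1974.
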